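# Short proofs of Manes's theorems on dynatomic moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manes proved that an automorphism of prime order $p$ makes the dynatomic polynomial $\Phi^*_{pN}$ and the moduli space $M_d(pN,\mathfrak C_p)$ reducible. This holds for almost all $N$ in characteristic $0$, and for almost all prime $N$ in general. We replace her analysis of multiplicities by one greatest common divisor computation. It shows that $\Phi^*_{pN}$ is reducible for every $N\ge3$ over every field, and it leads to the moduli statement for all large $N$ in every characteristic. We also give a short algebraic proof of her theorem that $M_2(n)$ is irreducible, without using the irreducibility theorems of Bousch or Morton.

## 1. Introduction

Let $\phi=[F:G]$ be a rational map of $\mathbb P^1$ of degree $d\ge2$, with iterates $\phi^n=[F_n:G_n]$. Put
$$\Phi_n=yF_n-xG_n,\qquad \Phi_n^*=\prod_{m\mid n}\Phi_m^{\mu(n/m)}.$$
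The roots of the *dynatomic polynomial* $\Phi_n^*$ are the points of *formal period* $n$. An *automorphism* of $\phi$ is an element of $\mathrm{PGL}_2$ that commutes with $\phi$.

Let $M_d$ be the space of conjugacy classes of maps of degree $d$. Let $M_d(n)$ be the space of conjugacy classes $[\phi,x]$ of pairs in which $x$ has formal period $n$. Let $M_d(n,\mathfrak C_p)\subset M_d(n)$ be the locus where $\phi$ has an automorphism of prime order $p$.

### Previous results

The main theorem of Manes [M, Theorem 7.1 and Corollary 7.10] has two parts.

* If $\phi$ has an automorphism $h$ of prime order $p$, and $\phi$, $h$ and the fixed points of $h$ are defined over $K$, then $\Phi^*_{pN}$ is reducible over $K$.
* The space $M_d(pN,\mathfrak C_p)$, tacitly assumed nonempty, is geometrically reducible.

Both are stated for all but finitely many $N$ in characteristic $0$, and for all but finitely many *prime* $N$ in arbitrary characteristic.

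Her proof [M, §§5–7] introduces "$h$-tuned dynatomic polynomials". It determines their orders of vanishing by a case analysis of Taylor expansions, modelled on Morton and Silverman [MS]. To show that they are nonconstant in characteristic $0$, it uses a bound on parabolic cycles from complex dynamics, following Baker [Ba]. I know of no later simplification.

Manes also proved that $M_2(n)$ is geometrically irreducible in characteristic $0$ for $n>1$ [M, Theorem 4.5]. She deduced this from the corresponding theorem for quadratic polynomials, due to Bousch [Bo] and, in the form she needed, to Morton [Mo].

Other proofs of the polynomial theorem are due to Lau and Schleicher [LS] and to Buff and Tan Lei [BT]. It also holds for $z^d+c$ [LS, Mo, GO], which gives the irreducibility of $M_d(n)$ in characteristic $0$. As far as I know, all these proofs use complex dynamics. In positive characteristic the polynomial theorem is known under conditions on a discriminant depending on $n$ [Mo, DK+].

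### Results

**Theorem A.** *Let $K$ be any field, let $\phi\in K(z)$ have degree $d\ge2$, and let $h\in\mathrm{PGL}_2(K)$ be an automorphism of $\phi$ of prime order $p$. Suppose that $N\ge3$, or that $d\geq3$ and $N\ge1$. Then $\Phi^*_{pN}$ is reducible over $K$, and it has a root $x\in\mathbb P^1(\overline K)$ with $\phi^N(x)=h(x)$.*

Some restriction is needed: over $\mathbb Q$, the map $z^2$ commutes with $1/z$, and $\Phi_2^*(z,1)=z^2+z+1$.

**Theorem B.** *Fix $d\ge2$, a prime $p$, and an algebraically closed field $k$ of any characteristic. Suppose that some map of degree $d$ over $k$ has an automorphism of order $p$. Then $M_d(pN,\mathfrak C_p)$ is reducible over $k$ for all but finitely many $N$.*

**Theorem C.** *Let $d,n\ge2$. Then $M_d(n)$ is geometrically irreducible in characteristic $0$ and in every characteristic greater than $n$.*

The main contribution is the simplicity of the proofs. Theorems A and B also strengthen Manes's theorem: they remove the restriction to prime $N$ in positive characteristic, and Theorem A has a threshold independent of the map and the field. Theorem C is known in characteristic $0$; I have not seen the stated range of positive characteristics elsewhere.

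The proofs use no result of [M] and no complex dynamics. Theorem A needs only Gauss's lemma. Theorems B and C also use Hensel's lemma, the standard facts behind the definition of $M_d(n)$, and elementary algebra and dimension theory. Sections 3 and 4 prove the main theorem. Section 5 is independent of them.

**Sources of ideas.** It was Manes's insight that the solutions of $\phi^N(x)=h(x)$ cause the reducibility. The count in §3 is in the spirit of the Bang–Zsigmondy theorem on primitive divisors. Series expansions of periodic points at a degenerate parameter were used in [Bo, Mo]. Degenerations to a Möbius map with "holes" appear in [De] and recently in [Go]. Families of the form $z+f(z)/t$ are studied with Hensel's lemma in [Z].

## 2. Standard facts

**Dynatomic polynomials.** For every map $\phi$ over every field, $\Phi^*_n$ is a nonzero binary form, $\phi$ maps its set of roots into itself, and
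$$\Phi_n=\prod_{m\mid n}\Phi_m^*. \tag{1}$$

We recall the proof. Work with the universal map over the unique factorization domain
$$R=\mathbb Z[\text{coefficients of }F,G][1/\mathrm{Res}(F,G)].$$
The form $\Phi_n$ is primitive, because no map of degree $d$ satisfies $\phi^n=\mathrm{id}$. It has distinct roots, because it does for $z^d$ over $\mathbb Q$. By Möbius inversion, $\Phi_n^*$ is a form over $\mathrm{Frac}\,R$ whose roots are simple and are the points of exact period $n$. By Gauss's lemma, $\Phi_n^*$ lies in $R[x,y]$ and divides $\Phi_n^*(F,G)$ there. Now specialize.

**Moduli spaces.** Over any algebraically closed field, $\mathrm{Aut}(\phi)$ is finite [L]. The space of pairs $(\phi,x)$ with $\Phi_n^*(x)=0$ is finite over the affine variety of maps of degree $d$, so it is affine. A reductive group acting on an affine scheme of finite type with finite stabilizers has an affine geometric quotient [MFK]. This defines $M_d$ and $M_d(n)$.

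**Hensel's lemma.** Let $L$ be a field, and consider $n$ polynomial equations in $n$ unknowns over $L[[t]]$. A solution modulo $t$ at which the Jacobian is invertible lifts uniquely to a solution in $L[[t]]^n$. The same holds for rational equations whose denominators do not vanish at the given solution.

## 3. Proof of Theorem A

For maps $f=[f_0:f_1]$ and $g=[g_0:g_1]$, put $\langle f,g\rangle=f_0g_1-f_1g_0$. Thus $\Phi_n=\langle\phi^n,\mathrm{id}\rangle$. For a nonzero binary form $D$, write
$$f\equiv g \pmod D\qquad\text{if } D \text{ divides } \langle f,g\rangle .$$
Comparing degrees gives
$$f\equiv g\pmod D\ \text{ and }\ f\ne g\quad\Longrightarrow\quad \deg D\le\deg f+\deg g. \tag{2}$$

The form $\langle f,g\rangle$ is the pullback under $(f,g)$ of the equation of the diagonal in $\mathbb P^1\times\mathbb P^1$. So $f\equiv g$ says exactly that $f$ and $g$ restrict to the same morphism on the closed subscheme $\{D=0\}$. Hence $\equiv$ is an equivalence relation, and $f\equiv g$ implies $u\circ f\equiv u\circ g$.

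It follows that *congruences between commuting maps can be multiplied*. Indeed, if $f\equiv g$ and $u\equiv v$, and these maps commute, then
$$f\circ u\equiv f\circ v=v\circ f\equiv v\circ g=g\circ v .$$

Put $n=pN$, let $\ell$ range over primes, and define
$$\Psi=\langle\phi^N,h\rangle,\qquad \Theta=\gcd(\Psi,\Phi_n^*),\qquad D_\ell=\gcd(\Psi,\Phi_{n/\ell})\quad(\ell\mid n).$$
These forms are defined over $K$, and $\deg\Psi=d^N+1$. Both claims of the theorem follow if $0<\deg\Theta<\deg\Phi_n^*$.

Modulo $\Psi$ we have $\phi^n\equiv h^p=\mathrm{id}$. Also, every proper divisor of $n$ divides some $n/\ell$. By (1), therefore,
$$\Psi\ \Big|\ \Phi_n\ \Big|\ \Phi_n^*\prod_{\ell\mid n}\Phi_{n/\ell},\qquad\text{and so}\qquad \Psi\ \Big|\ \Theta\prod_{\ell\mid n}D_\ell. \tag{3}$$

Each $D_\ell$ has small degree.

* Modulo $D_p$ we have $h\equiv\phi^N\equiv\mathrm{id}$. By (2), $\deg D_p\le2$.
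* Let $\ell\ne p$ and $\psi=\phi^{N/\ell}$. Modulo $D_\ell$ we have $\psi^\ell\equiv h$ and $\psi^p\equiv\mathrm{id}$. Choose $j\geq1$ with $p\mid j\ell-1$. Then $\psi\equiv\psi^{j\ell}\equiv h^j$. By (2), $\deg D_\ell\le d^{N/\ell}+1$.

Write $s(M)=\sum_{\ell\mid M}(d^{M/\ell}+1)$. Taking degrees in (3) gives
$$d^N-1-s(N)\le\deg\Theta\le d^N+1,\qquad \deg\Phi_n^*\ge d^n+1-s(n). \tag{4}$$

It remains to compare these numbers. We have
$$s(M)\le\tfrac32\sum_{1\le j\le M/2}d^j<3d^{\lfloor M/2\rfloor}. \tag{5}$$
Hence $d^M-s(M)>d^{\lfloor M/2\rfloor}$ whenever $d^{\lceil M/2\rceil}\ge4$. If $N\ge3$ or $d\ge4$, this applies to $M=N$ and to $M=n$. It gives
$$d^N-s(N)>1\qquad\text{and}\qquad d^n-s(n)>d^N .$$
These two inequalities also hold when $d=3$ and $N\le2$, because $s(1)=0$ and $s(2)=4$. By (4), $0<\deg\Theta<\deg\Phi_n^*$. ∎

## 4. Proof of Theorem B

A reducible polynomial can have an irreducible zero set, so one more ingredient is needed. It is enough to find one symmetric map with many distinct periodic points.

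**Lemma.** *Under the hypothesis of Theorem B, there is a map $\phi_0$ of degree $d$ over $k((t))$, with an automorphism of order $p$, such that*
$$\#\mathrm{Fix}(\phi_0^n)/d^{n/2}\to\infty .$$
*Here fixed points are counted without multiplicity.*

*Proof.* Let $q=\operatorname{char}k$. Let $\phi$ have degree $d$ and commute with $h$ of order $p$. After conjugation there are two possibilities.

* $q\ne p$ and $h(z)=\zeta_pz$. Then $\phi(z)/z$ is $h$-invariant, of degree $d$ or $d\pm1$.
* $q=p$ and $h(z)=z+1$. Then $\phi$ fixes $\infty$, the only fixed point of $h$. So $\phi(z)-z$ is $h$-invariant, of degree $d$ or $d-1$.

The degree of an $h$-invariant function is divisible by $p$. Hence the following two cases are exhaustive.

*Case 1: $q\neq p$ and $d\equiv\pm1\pmod p$.* Choose $e=\pm d$ with $e\equiv1\pmod p$, and take $\phi_0=z^e$. Then $\phi_0^n$ fixes every root of unity of order dividing $|e^n-1|$. If $q=0$, there are $|e^n-1|$ of these. If $q>0$, their number is the prime-to-$q$ part of $|e^n-1|$. This is at least a positive constant times $d^n/n$, by the elementary bound $v_q(e^n-1)\le v_q(n)+O(1)$.

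*Case 2: $d=pm$, or $q=p$ and $d=pm+1$.* Choose $Q\in k[z]$ of degree $m$ with distinct nonzero roots. Put $\phi_0(z)=z+f(z)/t$, where
$$f(z)=\begin{cases}Q(z^p)/z^{p-1}&\text{if } q\ne p,\ d=pm,\\ Q(z^p-z)&\text{if } q=p,\ d=pm,\\ Q(z^p-z)/(z^p-z)^m&\text{if } q=p,\ d=pm+1.\end{cases}$$
Then $\phi_0$ commutes with $h$, and counting poles shows that it has degree $d$. The function $f$ has $pm$ simple zeros in $k$.

Each solution of
$$f(z_i)=t(z_{i+1}-z_i)\qquad(i\in\mathbb Z/n)$$
is the orbit of a fixed point $z_0$ of $\phi_0^n$. Modulo $t$, every $n$-tuple of zeros of $f$ is a solution with invertible diagonal Jacobian. Hensel's lemma gives $\#\mathrm{Fix}(\phi_0^n)\ge(pm)^n$, and $(pm)^2>pm+1\ge d$. ∎

*Proof of Theorem B.* Irreducibility is unaffected by extension of algebraically closed fields. So we may enlarge $k$ and assume that $\phi_0$ is defined over $k$.

Let $N\geq3$, $n=pN$ and $W=M_d(n,\mathfrak C_p)$. Let $V\subset M_d$ be the constructible set of classes with an automorphism of order $p$. Then $W$ is the preimage of $V$, and $W\to V$ has finite fibres.

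Let $X\subset W$ be the set of points fixed by the endomorphism $[\phi,x]\mapsto[\phi,\phi^N(x)]$ of $M_d(n)$. It is closed in $W$, and
$$[\phi,x]\in X\iff \phi^N(x)=g(x)\ \text{ for some } g\in\mathrm{Aut}(\phi).$$
By Theorem A, $X\to V$ is surjective. Hence $\dim X\ge\dim V\ge\dim W$.

Suppose that $W$ is irreducible. Then $X=W$. So every point of exact period $n$ for $\phi_0$ solves one of the equations $\phi_0^N(x)=g(x)$ with $g\in\mathrm{Aut}(\phi_0)$. At most $s(n)$ fixed points of $\phi_0^n$ have smaller period. By (5),
$$\#\mathrm{Fix}(\phi_0^n)\le\#\mathrm{Aut}(\phi_0)\,(d^N+1)+s(n)=O(d^{n/2}).$$
By the Lemma, this can hold for only finitely many $N$. ∎

## 5. Proof of Theorem C

Let $k$ be algebraically closed, of characteristic $0$ or greater than $n$. We first treat $d=2$, which is Manes's case. Consider
$$\phi(z)=\lambda z+\frac{\varepsilon}{z-1}\qquad\text{over}\qquad \Lambda=k[\lambda^{\pm1},\varepsilon^{\pm1}].$$
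Here $F=\lambda x(x-y)+\varepsilon y^2$ and $G=y(x-y)$, and the resultant $\pm\lambda\varepsilon$ is a unit. Put $P(z)=\Phi_n^*(z,1)\in\Lambda[z]$. It is primitive, because it is nonzero for every value of $(\lambda,\varepsilon)$.

The polynomial $F_m(z,1)$ has degree $2^m$ and its leading coefficient is a power of $\lambda$. Also $\phi^m(z)\sim\lambda^mz$ at infinity. So $\Phi_m(z,1)$ has degree $2^m$, with leading coefficient a unit times $\lambda^m-1$. Since $n>1$, it follows that $\deg P=\deg\Phi_n^*$. It also follows that *the leading coefficient of $P$ is a unit times the cyclotomic polynomial $C_n(\lambda)$*.

It suffices to show that $P$ is irreducible. Indeed, the universal $\Phi_n^*$ over $R\otimes k$ is primitive, and a factorization into forms of positive degree would specialize to a factorization of $P$. So the universal form is then irreducible, and its zero locus surjects onto $M_2(n)$.

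### Step 1. Expanding the roots in $\varepsilon$

The orbits of the finite fixed points of $\phi^n$ are the solutions of
$$(z_i-1)(z_{i+1}-\lambda z_i)=\varepsilon\qquad(i\in\mathbb Z/n). \tag{6}$$
For each subset $S\subset\mathbb Z/n$, the linear system
$$z_i=1\quad(i\in S),\qquad z_{i+1}=\lambda z_i\quad(i\notin S)$$
has a unique solution over $k(\lambda)$, and this solves (6) modulo $\varepsilon$. If $S=\emptyset$, the solution is $0$. Otherwise let $r_i\in\{1,\dots,n\}$ be least with $i+r_i\in S$. Then $z_{i+1}=\lambda^{1-r_i}$, and
$$(z_i-1,\ z_{i+1}-\lambda z_i)=\begin{cases}(\lambda^{-r_i}-1,\ 0)& i\notin S,\\ (0,\ \lambda(\lambda^{-r_i}-1))& i\in S.\end{cases}$$

In all cases exactly one factor vanishes in each equation (6). The Jacobian is therefore the matrix of the linear system with its rows multiplied by nonzero scalars, so it is invertible. Hensel's lemma gives $2^n$ distinct fixed points of $\phi^n$ in $k(\lambda)[[\varepsilon]]$. Together with $\infty$, these are all $2^n+1$ roots of $\Phi_n$.

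Thus the roots of $P$ are simple, and they are the points of exact period $n$. Each has $S\neq\emptyset$, because the lift for $S=\emptyset$ is a fixed point of $\phi$, by uniqueness. For a root $x=z_0$ of $P$, write $r(x)=r_0$. By (6), the term of lowest order in $\varepsilon$ of $x-1$ is
$$\lambda^{-r(x)}-1\quad\text{if }0\notin S,\qquad\qquad \frac{\varepsilon}{\lambda(\lambda^{-r(x)}-1)}\quad\text{if }0\in S. \tag{7}$$
In the first case, the preceding point $z_{-1}$ of the cycle has $r(z_{-1})=r(x)+1$.

### Step 2. Splitting off one factor

Fix a primitive $n$th root of unity $\zeta$. It is a simple root of $C_n$, so exactly one irreducible factor $A$ of $P$ in $\Lambda[z]$ has leading coefficient divisible by $\lambda-\zeta$. Write $P=AB$. After rescaling by a unit, the leading coefficient $b$ of $B$ satisfies
$$b\in k[\lambda],\qquad b\mid C_n,\qquad b(\zeta)\ne0. \tag{8}$$

We claim that the roots of $B$ form a union of cycles. Extend the valuation $v=\mathrm{ord}_{\lambda-\zeta}$ of $k(\lambda,\varepsilon)$ to the splitting field of $P$. Every root of $B$ has $v\ge0$, since $v(b)=0$. Some root $x$ of $A$ has $v(x)<0$, since otherwise $\lambda-\zeta$ would divide every coefficient of $A$.

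The formula for $\phi$ gives $v(\phi(x))=v(x)<0$. So $\phi(x)$, which is a root of $P$, is a root of $A$. All roots of $A$ are conjugate to $x$ over $k(\lambda,\varepsilon)$, so $\phi$ maps roots of $A$ to roots of $A$. The claim follows.

### Step 3. The other factor is constant

Suppose that $B$ has roots, and consider
$$\prod_{B(x)=0}(x-1)=\pm\frac{B(1)}{b(\lambda)},\qquad B(1)\in\Lambda. \tag{9}$$
Let $m\le n$ be the largest value of $r$ on the roots of $B$. A root $x$ of $B$ in the first case of (7) has $r(x)<m$, because its predecessor is also a root of $B$.

So, in the product of the terms (7), the factor $\lambda^{-m}-1$ occurs in the denominator, while the numerator involves only factors $\lambda^{-r}-1$ with $r<m$. The lowest $\varepsilon$-coefficient of (9) therefore has a pole at every primitive $m$th root of unity. Such roots exist by the assumption on the characteristic.

By (9), $b$ vanishes at all of them. This contradicts $b\mid C_n$ if $m<n$, and it contradicts $b(\zeta)\ne0$ if $m=n$. Hence $B$ is a unit and $P$ is irreducible. This proves Theorem C for $d=2$.

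### Higher degree

Enlarge $k$ so that it contains multiplicatively independent elements $a_1,\dots,a_{d-1}$. Put $H(z)=\prod_j(z-a_j)$ and use $\phi(z)=\lambda z+\varepsilon/H(z)$. The computation of the leading coefficient and Step 2 are unchanged.

In Step 1, replace $z_i-1$ by $H(z_i)$. For each $i\in S$, choose a root of $H$ as the value of $z_i$ modulo $\varepsilon$. This gives $\sum_S(d-1)^{|S|}=d^n$ solutions, and again exactly one factor vanishes in each equation.

Let $a$ be the root chosen at the index $r=r(x)$. If $0\in S$, let $a'$ be the root chosen at the index $0$. The lowest term of $H(x)$ is
$$H(\lambda^{-r}a)\quad\text{if }0\notin S,\qquad\qquad\frac{\varepsilon}{\lambda(\lambda^{-r}a-a')}\quad\text{if }0\in S.$$

In Step 3, take a root of $B$ with $r=m$ maximal. As before it has $0\in S$. For its pair $a,a'$, choose $\rho\in k$ with $\rho^m=a/a'$ and $b(\rho)\ne0$, as follows.

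* If $a=a'$, take a primitive $m$th root of unity with $b(\rho)\neq0$. One exists by (8).
* If $a\ne a'$, take any $m$th root of $a/a'$. It is not a root of unity, so $b(\rho)\ne0$.

By multiplicative independence, $\rho^r\ne a_i/a_j$ for all $i,j$ and all $1\le r<m$. So no numerator vanishes at $\lambda=\rho$, and the lowest $\varepsilon$-coefficient of $\prod_{B(x)=0}H(x)$ has a pole there. But this product is a symmetric polynomial in the roots of $B$, so it lies in $\Lambda[1/b]$. This contradicts $b(\rho)\neq0$. ∎
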